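# Hyperfine Splittings of Heavy Baryons from the Recoil of the Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $\Sigma_Q^*-\Sigma_Q$ splitting obeys a sum rule that is exact at order $1/m_Q$, for any number of colors $N_c$ and with no derivative expansion. The lowest $P$-wave baryons contribute a term fixed by masses alone. The other states leave a remainder, which is bounded in terms of the heavy quark kinetic energy. The Skyrme model formula of Jenkins and Manohar is part of this remainder, and its first correction, of relative order $1/\sqrt{N_c}$, is computed. The $P$-wave term is also of order $1/(m_QN_c)$. With plausible assignments of the excited states it gives 53 MeV for charm and 19 MeV for bottom. The measured values are 65 and 19 MeV, and the earlier formula gives 25 and 8 MeV. The remainder is not proved to be small.

---

For large $N_c$, a baryon with one heavy quark $Q$ is a chiral soliton bound to a heavy meson $P_Q$ or $P_Q^*$ [1,2]. Jenkins and Manohar [3] placed the meson at the center of the soliton and found

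$$
\Sigma_Q^*-\Sigma_Q=\frac{(\Delta-N)(P_Q^*-P_Q)}{4gF'(0)}, \tag{1}
$$

where $g$ is the pion coupling of the heavy meson and $F$ is the soliton shape function. Equation (1) holds at leading order in $1/N_c$ and in the derivative expansion, and gives about 40% of the splitting since measured. Later authors solved particular relativistic lagrangians numerically [4,5]. Harada et al. [5] obtain 16 MeV for charm with pions alone, and 42 or 63 MeV with light vector mesons, depending on the treatment of recoil. They note that a systematic expansion has too many unknown coefficients to be predictive. The splitting is a fitted parameter in the $1/N_c$ operator analysis and in the chiral quark-soliton model [6], and has been computed numerically on the lattice [7].

In this letter, a contribution missing from Eq. (1) is determined without choosing a lagrangian. The tools are the heavy quark sum rules of Voloshin [8], of Bigi, Shifman and Uraltsev [9], and of Uraltsev [10]. Uraltsev used them to explain the sign of $B^*-B$, and pointed out that they apply to the $\Sigma_b$. Chow and Wise [11] showed that at large $N_c$ the spin-independent sum rules are saturated by the oscillation of the soliton about the heavy quark. The new step here is to eliminate every transition amplitude to these states from the hyperfine splitting.

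The result is easiest to see in the constituent quark model. Let the light quarks move as one cluster, with mass $M_\ell$, spin $S_\ell$ and gyromagnetic ratio $g_\ell$. Bind it to $Q$ by a vector potential $V(r)$ and a scalar potential $U(r)$, which are arbitrary except that $V+U=\frac12\mu\omega^2r^2$. Here $\mu=m_QM_\ell/M$ and $M=m_Q+M_\ell$. The Breit–Fermi terms that are needed are

$$
\delta\mathcal H=\frac{g_\ell\nabla^2V}{3m_QM_\ell}\,S_Q\cdot S_\ell+\left[\frac{g_\ell V'}{2\mu M_\ell r}-\frac{V'+U'}{2M_\ell^2r}\right]L\cdot S_\ell . \tag{2}
$$

The angular average of the $P$-wave density is $\frac23\mu\omega r^2$ times the Gaussian $S$-wave density. An integration by parts then gives $\frac13\langle\nabla^2V\rangle_S=\langle V'/r\rangle_P$. The ground state splitting and the $P$-wave coefficient $a$ of $L\cdot S_\ell$ are therefore

$$
\Sigma_Q^*-\Sigma_Q=\frac{3g_\ell\langle V'/r\rangle_P}{2m_QM_\ell},\qquad
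a=\frac{g_\ell\langle V'/r\rangle_P}{2\mu M_\ell}-\frac{\mu\omega^2}{2M_\ell^2}. \tag{3}
$$

The link between the contact and spin-orbit forces, and the opposing Thomas precession term, are familiar from the work of Isgur and Karl [12]. Eliminating the matrix element gives

$$
\Sigma_Q^*-\Sigma_Q=\frac32\left[\frac{m_Q\,\omega^2}{M^2}+\frac{2M_\ell\,a}{M}\right]. \tag{4}
$$

Neither $g_\ell$ nor the division of the potential into $V$ and $U$ appears. The reason is Lorentz invariance, and the argument can be carried out in QCD.

Let $x$ be the position of the heavy quark and $\pi=-iD$ its covariant momentum. To order $1/m_Q$,

$$
\mathcal H=m_Q+H_\ell+\frac{\pi^2}{2m_Q}+\frac{C}{m_Q}\,S_Q\cdot\mathcal B,\qquad \mathcal B=i\,\pi\times\pi , \tag{5}
$$

where $C=1+O(\alpha_s)$ is the chromomagnetic Wilson coefficient. Let $|0\rangle$ be the state of the light degrees of freedom in the $\Sigma_Q$, with $s_\ell=s_{\ell3}=1$, and let $b=\langle0|\mathcal B_3|0\rangle$. Then $\Sigma_Q^*-\Sigma_Q=3Cb/2m_Q$. The derivation of the sum rule does not use isospin, so it also covers the $\Xi_Q'$ and $\Omega_Q$.

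The energy, momentum, boost and angular momentum of the light degrees of freedom are moments of their symmetric stress tensor,

$$
\begin{aligned}
H_\ell&=\int d^3y\,T^{00}, &\qquad \mathcal P_i&=\int d^3y\,T^{0i},\\
\mathcal N_i&=\int d^3y\,(y-x)_i\,T^{00}, &\qquad S_\ell^i&=\epsilon_{ikl}\int d^3y\,(y-x)_k\,T^{0l}.
\end{aligned} \tag{6}
$$

They satisfy

$$
\begin{aligned}
[\mathcal N_i,H_\ell]&=i\mathcal P_i, &\qquad [\mathcal N_1,\mathcal N_2]&=-iS_\ell^3,\\
[\mathcal N_i,\mathcal P_k]&=i\delta_{ik}H_\ell, &\qquad [\mathcal P_1,\mathcal P_2]&=-i\mathcal B_3 .
\end{aligned} \tag{7}
$$

The first line follows from the Dirac–Schwinger relation [13],

$$
\left[\int\! fT^{00},\int\! hT^{00}\right]=i\int(h\,\partial_kf-f\,\partial_kh)\,T^{0k}.
$$

For the second line, note that the total momentum $\mathcal P+\pi$ commutes with $\mathcal N$, $\mathcal P$ and $\pi$. Hence $[\mathcal P_1,\mathcal P_2]=[\pi_1,\pi_2]$ and $[\mathcal N_i,\mathcal P_k]=-[\mathcal N_i,\pi_k]$. The explicit $x$ in $\mathcal N_i$ gives $i\delta_{ik}H_\ell$. The commutator $[T^{00}(y),\pi_k]$ is the force on the heavy quark, and is supported at $y=x$, where the weight $(y-x)_i$ vanishes.

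Equations (7) are the operator form of the sum rules of Refs. [8–10]. As usual, sums over states carry an energy cutoff, which also defines $C$, $\bar\Lambda=\langle0|H_\ell|0\rangle$ and $\mu_\pi^2=\langle0|\mathcal P^2|0\rangle$ [9,14]. Terms that vanish as a power of the cutoff are dropped.

Take $m_Q\to\infty$ first. The operator $\mathcal N$ connects $|0\rangle$ to negative parity multiplets $n$, with excitation energy $E_n$ and light spin $j=0,1,2$. The first commutator gives $\mathcal P_{n0}=iE_n\mathcal N_{n0}$. Define $\mathcal N_\pm=(\mathcal N_1\pm i\mathcal N_2)/\sqrt2$. By the Wigner–Eckart theorem, the squared matrix elements to the multiplet $n$ equal a single number $w_n\ge0$ times

$$
\begin{array}{c|ccc}
 & j=0 & j=1 & j=2\\ \hline
\mathcal N_+ & 0 & 0 & 1\\
\mathcal N_3 & 0 & 1/2 & 1/2\\
\mathcal N_- & 1/3 & 1/2 & 1/6
\end{array} \tag{8}
$$

The first row minus the last is $c_j=(2j+1)\ell_j/6$, where $\ell_j=-2,-1,1$ for $j=0,1,2$. The expectation values of $[\mathcal N_-,\mathcal N_+]=S_\ell^3$ and $[\mathcal P_-,\mathcal P_+]=\mathcal B_3$ are thus

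$$
\sum_nc_jw_n=1,\qquad \sum_nc_jw_nE_n^2=b, \tag{9}
$$

where $j$ is the spin of the multiplet $n$.

Let $X_j$ be the sum of $w_nE_n$ over all multiplets of spin $j$. The $33$ component of $[\mathcal N_i,\mathcal P_k]$ gives $X_1+X_2=\bar\Lambda$. The sum of the $11$ and $22$ components gives $\frac13X_0+\frac12X_1+\frac76X_2=\bar\Lambda$. The general solution is

$$
X_j=\tfrac12\bar\Lambda+t\,\ell_j , \tag{10}
$$

with one unknown constant $t$.

Now let $\epsilon_0,\epsilon_1,\epsilon_2$ be the excitation energies of the lowest $P$-wave levels, and define

$$
\omega^2=\frac{4\epsilon_0+3\epsilon_1+5\epsilon_2}{4/\epsilon_0+3/\epsilon_1+5/\epsilon_2},\qquad
\phi(E)=E-\frac{\omega^2}{E},\qquad
a=\frac14\sum_jc_j\,\phi(\epsilon_j). \tag{11}
$$

For small fine structure, $\omega$ is the $P$-wave excitation energy and $a$ is the coefficient of $L\cdot S_\ell$, as in the quark model. Since $c_j\ell_j=\frac46,\frac36,\frac56$, this choice of $\omega$ makes $\sum_jc_j\ell_j\phi(\epsilon_j)=0$, which removes $t$. Equations (9) and (10) give

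$$
\sum_nc_jw_nE_n\,\phi(E_n)=b-\omega^2,\qquad
\sum_nc_jw_nE_n\,\phi(\epsilon_j)=2\bar\Lambda a . \tag{12}
$$

Subtracting the two,

$$
b=\omega^2+2\bar\Lambda a+R,\qquad
R=\sum_nc_jw_n\,(E_n-\epsilon_j)\left(E_n+\frac{\omega^2}{\epsilon_j}\right). \tag{13}
$$

The lowest $P$-wave levels do not contribute to $R$, so their transition amplitudes have dropped out. Equation (13) is exact for every $N_c$. I will call $\omega^2+2\bar\Lambda a$ the pole term.

Positivity bounds the remainder. The columns of Eq. (8) add up to $(2j+1)/3$, so $\mu_\pi^2=\frac13\sum_n(2j+1)w_nE_n^2$. Define

$$
\mathcal D=\sum_n\frac{2j+1}{3}\,w_nE_n(E_n-\epsilon_j)=\mu_\pi^2-\frac32\bar\Lambda\bar\epsilon-2t\sum_jc_j\epsilon_j , \tag{14}
$$

where $\bar\epsilon=\frac19\sum_j(2j+1)\epsilon_j$. The last term vanishes with the fine structure. Each term of $R$ is the corresponding term of $\mathcal D$ multiplied by $\frac12\ell_j(1+\omega^2/\epsilon_jE_n)$. Suppose there is no spectral weight below $\epsilon_j$ in channel $j$, as in the narrow width approximation. Then every term of $\mathcal D$ is non-negative, and

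$$
-\eta\,\mathcal D\le R\le\tfrac12\eta\,\mathcal D . \tag{15}
$$

Here $\eta$ is the largest value of $1+\omega^2/\epsilon_jE_n$ among the higher states, and is at most 2 when the fine structure is neglected. Thus the pole term is the whole splitting whenever the lowest levels saturate the kinetic energy.

Since $\bar\Lambda$ is of order $N_c$, corrections in powers of $\bar\Lambda/m_Q$ should be summed. In the rest frame $\pi=-\mathcal P$, and Eq. (7) gives

$$
i\left[H_\ell+\frac{\mathcal P^2}{2m_Q},\,\mathcal N_i\right]=\frac1{2m_Q}\left\{\mathcal P_i,\;m_Q+H_\ell\right\}. \tag{16}
$$

Up to excitation and kinetic energies, $m_Q+H_\ell$ equals the spin-averaged baryon mass $M$. Between eigenstates that include the kinetic term, one therefore has $\mathcal P_{n0}=i(m_Q/M)E_n\mathcal N_{n0}$, with relative corrections of order $E_n/M$. The other commutators are unchanged. The derivation goes through with every excitation energy multiplied by $m_Q/M$, and

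$$
\boxed{\;\Sigma_Q^*-\Sigma_Q=\frac{3C}{2}\left[\frac{m_Q\,\omega^2}{M^2}+\frac{2\bar\Lambda\,a}{M}+\frac{R}{m_Q}\right]\;} \tag{17}
$$

where $\omega$ and $a$ now refer to the spectrum at the given $m_Q$. In the combined expansion $1/m_Q\sim1/N_c$ [15], the omitted terms, including the $1/m_Q^2$ operators, are of relative order $1/N_c$. The quark model result, Eq. (4), is the case $C=1$, $R=0$.

The terms of Eq. (17) can be identified in the Skyrme model. The lowest $P$-wave levels are the oscillation of the soliton about the heavy meson. The spring constant is of order one, so $\omega^2\sim1/N_c$ [2]. The spin-orbit coupling requires both a velocity and an angular velocity, so $a\sim1/N_c^2$. Both parts of the pole term thus contribute to the splitting at order $1/(m_QN_c)$, the same order as Eq. (1).

Three kinds of states contribute to $R$. Each contributes its strength $|\mathcal P_{n0}|^2$ times its fractional asymmetry between $\mathcal P_+$ and $\mathcal P_-$.

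- *Higher oscillator levels* are reached by anharmonic mixing, with probability $1/N_c$. Their strength is $\mu\omega/N_c\sim N_c^{-1/2}$ and their asymmetry is $a/\omega\sim N_c^{-3/2}$, so they give $1/N_c^2$.
- *Internal excitations of the soliton* have strength $1/N_c$. Their asymmetry is proportional to the angular velocity, which is of order $1/N_c$, so they also give $1/N_c^2$.
- *Excitations of the heavy meson* have strength of order one and asymmetry $1/N_c$. They alone survive at order $1/N_c$.

A valence quark model has no states of the third kind, which is why $R$ is absent from Eq. (4).

At lowest order in the derivative expansion, the soliton does not distort the internal structure of the heavy meson $H$. The sum over its excitations is then the same as for a free meson, for which $C\mathcal B/m_Q=(P_Q^*-P_Q)S_{\ell H}$. Here $S_{\ell H}$ is the light spin of $H$. In this approximation the last term of Eq. (17) is

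$$
\delta_H=\tfrac32\,(P_Q^*-P_Q)\,\langle0|S^3_{\ell H}|0\rangle . \tag{18}
$$

This is the quantity that Ref. [3] evaluates with $H$ at the origin.

The relative motion can be included analytically. Work in the frame that isorotates with the soliton, with $F(0)=-\pi$, and use the chiral basis $\xi=\exp[i(F+\pi)\hat r\cdot\tau/2]$, which is regular at the origin. The lowest order lagrangian of Ref. [2], with a chirally covariant kinetic energy, gives

$$
\begin{aligned}
\mathcal H_0&=\frac{p^2}{2\mu}+\frac{1+\cos F}{\mu r^2}\,L\cdot I_H+\frac{(1+\cos F)^2}{4\mu r^2}+\mathcal H_I,\\
\mathcal H_I&=2g\left[F'\,S_{\ell H}^\parallel\cdot I_H^\parallel-\frac{\sin F}{r}\,S_{\ell H}^\perp\cdot I_H^\perp\right].
\end{aligned} \tag{19}
$$

Here $I_H$ is the meson isospin, and $\parallel$ and $\perp$ refer to $\hat r$. The hamiltonian conserves $K=L+S_{\ell H}+I_H$. Its ground state $\psi$, of energy $E_0$, is an $S$-wave with $S_{\ell H}+I_H=0$. The rotational energy is

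$$
\tfrac13(\Delta-N)\,(T+\Theta)^2,\qquad
\Theta=\tfrac12\left(\xi^\dagger I_H\xi+\xi I_H\xi^\dagger\right)=I_H^\parallel-\cos F\,I_H^\perp , \tag{20}
$$

where $T=S_\ell-K$ acts only on the collective coordinate, and $T^3=1$ in the unperturbed state.

Define $u=-2S^3_{\ell H}\psi=2I_H^3\psi$ and $v=2\Theta^3\psi$, so that $\|u\|=1$ and $\|v\|\le1$. Both have $K=1$ and the parity of $\psi$. Let $\Gamma=(\mathcal H_0-E_0)^{-1}$ in this sector, and let $G_1$ be its lowest excitation energy, which is of order one. First order perturbation theory in $T\cdot\Theta$ gives

$$
\delta_H=\tfrac12(\Delta-N)(P_Q^*-P_Q)\,{\rm Re}\,\langle v|\Gamma|u\rangle\;\le\;\frac{(\Delta-N)(P_Q^*-P_Q)}{2G_1}. \tag{21}
$$

The inequality holds for any reduced mass and any $K$-invariant $\mathcal H_0$ with such a ground state, however many space derivatives it contains. Equation (1) saturates it, since $G_1=2gF'(0)$ for a meson fixed at the origin.

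To evaluate the matrix element, write $v=\theta u+y$ and $(\mathcal H_0-E_0)u=Gu+z$, with $y$ and $z$ orthogonal to $u$. The operator $L\cdot I_H$ annihilates $S$-waves, so $(\mathcal H_0-E_0)u=2[\mathcal H_I,I_H^3]\psi$. Averaging over angles gives

$$
\theta=\tfrac13\langle1-2\cos F\rangle,\qquad G=\tfrac23\,g\,\langle F'-2\sin F/r\rangle, \tag{22}
$$

with expectation values taken in $\psi$. Using $\Gamma u=(u-\Gamma z)/G$ twice,

$$
\langle v|\Gamma|u\rangle=\frac\theta G+\frac{\theta}{G^2}\langle z|\Gamma|z\rangle-\frac1G\langle y|\Gamma|z\rangle . \tag{23}
$$

Both $\Theta$ and $\mathcal H_I$ first depend on position at order $r^2$. The norms of $y$ and $z$ are therefore of order $\langle r^2\rangle=3/(2\mu\omega)\sim N_c^{-1/2}$, and the last two terms of Eq. (23) are of order $1/N_c$. Expanding $\cos F$ gives $\theta=1-\frac13F'(0)^2\langle r^2\rangle$. Also $G=-\frac43\langle\mathcal H_I\rangle$, and the virial theorem gives $\langle\mathcal H_I\rangle=-\frac32gF'(0)+\frac34\omega$. Hence

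$$
\delta_H=\frac{(\Delta-N)(P_Q^*-P_Q)}{4gF'(0)}\left[1+\frac{\omega}{2gF'(0)}-\frac{F'(0)^2}{2\mu\omega}+O(1/N_c)\right]. \tag{24}
$$

The first correction to Eq. (1) is of relative order $1/\sqrt{N_c}$.

This correction cannot account for the data. To the same accuracy $G=\frac43E_B+\omega$, where $E_B\approx630$ MeV is the $\Lambda_Q$ binding energy. The $\Lambda_Q$ spectra give $\omega\approx330$ MeV for charm and 300 MeV for bottom. Since $\theta\le1$, $\delta_H$ is at most 18 MeV and 6 MeV respectively at this order. If there is no $K=1$ bound state, then $G_1=E_B$, and Eq. (21) limits $\delta_H$ to 33 MeV and 11 MeV with no expansion in the recoil.

The pole term is much larger. Evaluating it requires quantum numbers for the $P$-wave baryons, which are not established, so I use two assignments. Both assume $\epsilon_2-\epsilon_1=2(\epsilon_1-\epsilon_0)$.

- Assignment A is the five-state fit of Karliner and Rosner [16,17]. It has centroids 3080 and 6344 MeV, and spin-orbit coefficients 26.95 and 10.34 MeV, for the $\Omega_c$ and $\Omega_b$. The LHCb spin test [18] disfavors it for the $\Omega_c$.
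- Assignment B, discussed for the $\Omega_b$ in Ref. [17], takes the four lowest observed peaks to be the $j=1$ and $j=2$ doublets, in that order, and uses their spin averages. I apply it to $\Omega_c(3000,3050,3065,3090)$, $\Xi_c(2882,2923,2939,2965)$ and $\Omega_b(6316,6330,6340,6350)$. The peaks $\Sigma_c(2800)$, $\Sigma_b(6097)$ and $\Xi_b(6227)$ are taken to be $j=2$, with the level spacings of the corresponding $\Omega_Q$.

The $\Sigma_c$ input is the least certain, in view of the additional structure recently found there [19]. With masses from Ref. [20], $m_c=1.5$ GeV, $m_b=4.8$ GeV, $\bar\Lambda=M-m_Q$, $C=1$ and $R=0$, Eq. (17) gives the following splittings. All entries are in MeV.

| Baryon | $M$ | $\epsilon_0,\ \epsilon_1,\ \epsilon_2$ | $\omega$ | $a$ | Pole term | Experiment | Ref. [3] |
|---|---|---|---|---|---|---|---|
| $\Sigma_c$ (B) | 2497 | 233, 257, 303 | 266 | 22.9 | 53 | 64.6 | 25 |
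| $\Xi_c'$ (B) | 2624 | 263, 286, 331 | 295 | 22.1 | 57 | 67.5 | |
| $\Omega_c$ (B) | 2742 | 268, 291, 338 | 301 | 22.9 | 58 | 70.7 | |
| $\Omega_c$ (A) | 2742 | 284, 311, 365 | 322 | 26.4 | 67 | 70.7 | |
| $\Sigma_b$ (B) | 5826 | 240, 250, 271 | 255 | 10.1 | 19 | 19.4 | 8 |
| $\Xi_b'$ (B) | 5949 | 249, 259, 279 | 264 | 10.1 | 20 | 20.6 | |
| $\Omega_b$ (B) | 6060 | 256, 266, 286 | 271 | 10.1 | 21 | | |
| $\Omega_b$ (A) | 6060 | 263, 273, 294 | 278 | 10.2 | 22 | | |

For the $\Omega_b$, $M$ was found self-consistently from the spin-1/2 mass. No parameter has been fitted to a ground state hyperfine splitting. The bracket in Eq. (17) is a weighted mean of $\omega^2/M$ and $2a$, so the quark masses matter little. Shifting $m_Q$ by 200 MeV changes the result by about 2 MeV for charm and 0.5 MeV for bottom.

The bottom splittings are reproduced, and the charm splittings in assignment B are 16–18% low. A difference of this size between the two flavors is expected from setting $C=1$, since perturbation theory gives $C_b/C_c\approx0.8$–$0.87$ [14]. The agreement does depend on the ordering of the levels. An inverted $\Omega_b$ multiplet would roughly halve the prediction.

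Equations (13), (15), (17), (21) and (24) have been derived to the accuracy stated. Setting $R=0$ in the table is an additional approximation, which I have not justified in QCD. The remainder is of the same order in $1/N_c$ as the pole term. Besides $\delta_H$, it contains the distortion of the heavy meson by the soliton, and it must cancel the cutoff dependence of $C$. The bound (15) is not yet restrictive, because $\mathcal D$ is a difference of two quantities of size 0.4–0.5 GeV$^2$ whose uncertainties are comparable to $\omega^2$. Agreement at the level of a few percent in the bottom sector is therefore fortuitous.

Nor can the oscillator states be assumed to saturate every consequence of Eq. (7). The Jacobi identity gives $[\mathcal N_1,\mathcal B_3]=-[H_\ell,\mathcal P_2]$. Restricted to these states, it would imply $\mathcal B=\omega^2L$ for the excited $\Lambda_b$, and a $P$-wave doublet splitting near 28 MeV, against the observed 8 MeV. Higher states must be important in that sum rule. A precise lattice determination of $\mathcal D$ would test, through Eq. (15), how much room they have in Eq. (17).

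The origin of the $\omega^2$ term can be stated simply. For a nonrelativistic soliton the boost generator is $\mathcal N=\bar\Lambda\,\vec r$, whose components commute, so left and right circular oscillations are excited equally. Their strengths are of order $\bar\Lambda/\omega\sim N_c^{3/2}$. Lorentz invariance requires the two strengths to differ by exactly $s_{\ell3}$. This is a fractional correction of only $N_c^{-3/2}$, and it is lost if the soliton and meson are held fixed. The chromomagnetic field, however, measures just this difference, weighted by $\omega^2\sim1/N_c$. The recoil of the soliton therefore enters the hyperfine splitting at leading order.
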